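# Robust Ordering for the Sliced Channel: Asymptotically Optimal Codes for Substitutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a common model of DNA storage, data is written as an unordered set of $M$ binary strings of length $L$. For a fixed number $K$ of substitutions, the optimal redundancy was known to lie between roughly $K\log ML$ and $2K\log ML$, and explicit codes needed several times more. We close this gap for all $L\ge(2+\eta)\log M$, where $\eta>0$ is any constant. The optimal redundancy is $K\log ML+O(1)$, and redundancy $(1+o(1))K\log ML$ is attained with deterministic polynomial-time encoding and decoding. The main tool is *robust ordering*, which lets the encoder and the decoder agree on an order of the strings, at negligible cost, before any error is corrected. A single BCH code then corrects all the errors.

## I. Introduction

Synthetic DNA is a dense and durable storage medium, but only short molecules can be synthesized. A file is therefore spread over many molecules, which are kept in one pool and read in no particular order. Errors made during synthesis are copied when the pool is amplified, so repeated reading does not remove them.

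These features lead to the *sliced channel* [2], [3]. Its input is a set of $M$ binary strings of length $L$, and its output is that set after at most $K$ bits have been flipped. If the strings arrived in order, a BCH code would correct the errors with about $K\log ML$ redundant bits. The question is how much more the loss of order costs.

Numbering the strings costs $\Omega(M)$ bits of redundancy [3], [4]. Sima, Raviv and Bruck [2] showed that $2K\log ML+3$ bits suffice non-constructively, and gave a lower bound with leading term $K\log ML$ for fixed $K$. Their robust indexing technique [1] gives an explicit code with redundancy
$$2K\log ML+(12K+2)\log M+O(K^3)+O(K\log\log ML),$$
under a hypothesis that implies $L\ge16K^3$ and $L\ge 15\log M$. Wei and Schwartz [5] treat $t$ erroneous strings with $\varepsilon$ substitutions each. For $t=\varepsilon=K$ their explicit codes have leading terms $(8K+2)\log M+2K^2\log L$. To our knowledge, the factor of two between the bounds of [2] has remained open, even for non-explicit codes.

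We show that the lower bound is the right one. Throughout, $\eta\in(0,1]$ is fixed, implied constants depend only on $\eta$, and
$$\kappa_0=1+K\sqrt{(\log M)/L}.$$

**Theorem 1.** *There is a constant $c=c(\eta)>0$ with the following property. If $M\ge2$, $L\ge(2+\eta)\log M$ and $1\le K\le c\sqrt{L\log M}$, then there is an explicit $K$-substitution code with redundancy*
$$K\log ML+O\Big(K\log(2K\log M)+\kappa_0\,\frac{\log M}{\log\log 4M}\Big).$$
*Its encoder and decoder are deterministic and run in time $M^{O(\kappa_0)}\mathrm{poly}(L)$.*

The redundancy is $(1+o(1))K\log ML$ whenever $K=(ML)^{o(1)}$. The running time is polynomial for every fixed $K$, and its exponent is independent of $K$ when $K^2\log M=O(L)$.

In [1], the first bits of each string serve as its index, and one code repairs the indices before a second code repairs the data. We dispense with the first code. The order is defined by a list of *noisy copies* of the indices. A substitution barely changes the distribution of this list, so the two sides can agree on one sample from it with very little communication. Most of the work lies in doing so in polynomial time.

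Without the requirement of efficiency, the idea gives a sharper bound. Let $r_H(N,K)$ be the least redundancy of an ordinary binary code of length $N$ that corrects $K$ errors.

**Theorem 2.** *Under the hypotheses of Theorem 1, the least redundancy $r^*$ of a $K$-substitution code satisfies*
$$K\log ML-2K\log K-2K\;\le\; r^*\;\le\; r_H(ML,K)+O(\kappa_0)\;\le\; K\log ML+O(K).$$
*In particular, $r^*=K\log ML+O_K(1)$ for fixed $K$.*

**Remark 1.** For large $L$, the hypotheses include all parameters allowed in [1]. For those parameters where the running time above is not polynomial, Remark 2 gives a simpler polynomial-time code that still improves on [1]. The exponents in Theorem 1 are large, and we do not claim that the code is practical.

Several ideas come from earlier work. Indices that carry information, and their greedy enumeration, are from [1]. Recovering the cost of a hash seed by letting the message choose it is the *seed recycling* of Bui, Hagiwara, Vu and Wang [6], which is related to bits-back coding [7]. Theorem 2 uses a standard argument from correlated sampling and padded partitions [8]–[11]. The last step of our algorithm follows compression with uncertain priors [12] and hash isolation [13]. Our list operations are akin to priority sampling [14] and to Wagner's merging tree [15].

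Section II gives the model and the tools. Section III constructs the code from a robust ordering algorithm, which is presented in Section IV. Section V proves Theorem 2.

## II. Preliminaries

Logarithms are to base 2, and $[n]=\{1,\dots,n\}$. A *word* is a set of $M$ distinct strings in $\{0,1\}^L$. A *$K$-substitution* flips at most $K$ of its $ML$ bits, and strings that become equal are merged. A set $\mathcal C$ of words is a *$K$-substitution code* if no two of its words have a common outcome. Its redundancy is $r(\mathcal C)=\log\binom{2^L}{M}-\log|\mathcal C|$.

We use three standard facts.

* **BCH codes** [16]. If $t\lceil\log(N+1)\rceil<N$, there is a binary code of length $N$ that corrects $t$ errors and whose first $N-t\lceil\log(N+1)\rceil$ bits can be chosen freely. Encoding and decoding take polynomial time.
* **Numbering.** The $M$-subsets of $[N]$ can be ranked and unranked in time $\mathrm{poly}(M,\log N)$.
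* **Limited independence** [17, Lemma 2.3]. If $k\ge4$ is even and $Y$ is a sum of $k$-wise independent variables in $[0,1]$, then $\Pr[|Y-\mathbb EY|\ge A]\le8\big((k\,\mathbb EY+k^2)/A^2\big)^{k/2}$.

Put $b=\max\{\lceil\log M\rceil,b_0\}$, where $b_0=b_0(\eta)$ is a large constant. We freely use inequalities that hold for all large $b$. The constant $c$ is chosen after $b_0$. Since $1\le K\le cL$, we may assume that $L$ exceeds any constant depending on $\eta$ and $b_0$.

## III. Robust ordering for substitution errors

The first $L'$ bits of a string are its *index*. The construction has two parts.

1. We choose indices so far apart that a noisy copy of an index, called an *anchor*, identifies it.
2. We store a short *tag* from which the decoder reconstructs the encoder's list of anchors, and hence the encoder's order. Almost all tag bits also carry information.

The first lemma is proved in Appendix A.

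**Lemma 1.** *There are integers $L'\le(1-\eta/8)L$, $\ell\le3000b$ and $1\le\kappa\le b$ with $\kappa=O(\kappa_0)$, a channel $P(z|x)>0$ from $\{0,1\}^{L'}$ to $\{0,1\}^\ell$, and a family $\mathcal S$ of $M$-subsets of $\{0,1\}^{L'}$, such that:*

1. *$|\log P(z|x)-\log P(z|y)|\le\kappa\, d_H(x,y)/K$ for all $x,y,z$.*
2. *$\sum_z\sqrt{P(z|x)P(z|y)}\le2^{-8b}$ for distinct $x,y\in X\in\mathcal S$.*
3. *$|\mathcal S|\ge2^{ML'}/(2\,M!)$.*

*The probabilities are rational. They, a bijection $F_S:[|\mathcal S|]\to\mathcal S$, and its inverse are computable in time $\mathrm{poly}(M,L)$.*

Let $X$ be any set of $M$ indices. An $M$-set $X'=\{x':x\in X\}$ is a *neighbor* of $X$ if $\sum_x d_H(x,x')\le K$. This relation is symmetric. For $\rho\in\{0,1,2\}$, an anchor $z\in\{0,1\}^\ell$ is *$\rho$-clear for $X$, with owner $x\in X$,* if
$$P(z|x)>2^{\rho\kappa}P(z|y)\quad\text{for all }y\in X\setminus\{x\}.$$

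**Lemma 2.**

1. *If $\rho\ge1$ and $z$ is $\rho$-clear for $X$ with owner $x$, then it is $(\rho-1)$-clear for every neighbor $X'$, with owner $x'$.*
2. *If $x\in X\in\mathcal S$ and $z\sim P(\cdot|x)$, then $z$ is 2-clear with owner $x$, except with probability $2^{-6b}$.*
3. *The indices of $X\in\mathcal S$ remain distinct after $K$ substitutions.*

*Proof.* Since $d_H(x,x')+d_H(y,y')\le K$, the ratio $P(z|x)/P(z|y)$ changes by a factor of at most $2^\kappa$. This gives (1).

If $P(z|x)\le4^\kappa P(z|y)$, then $P(z|x)\le2^\kappa\sqrt{P(z|x)P(z|y)}$. Summing over such $z$ and over $y$ bounds the probability in (2) by $M2^{\kappa-8b}\le2^{-6b}$.

If $x'=y'$, then $P(z|y)\ge2^{-\kappa}P(z|x)$ for all $z$, contrary to Lemma 1(2). ∎

The next lemma is the core of the paper. It is proved in Section IV.

**Lemma 3 (robust ordering).** *There are integers $\Gamma=O(b^4)$ and $N\ge2^{\Gamma-O(\kappa b/\log b)}$, and deterministic algorithms with running time $M^{O(\kappa)}\mathrm{poly}(L)$, for the following tasks.*

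1. *Given $X\in\mathcal S$ and $d\in[N]$, compute a tag $\tau\in\{0,1\}^\Gamma$ and an ordering $x_1,\dots,x_M$ of $X$.*
2. *Given $\tau$ and any neighbor $X'$ of $X$, output $x_1',\dots,x_M'$ in this order.*
3. *Given $X$ and $\tau$, output $d$.*

The tag must be readable before the order is known. We store it in parities, which do not depend on the order.

**Lemma 4.** *There are $J\le\eta L/16$ and $\Gamma'=\Gamma+O(K\log Kb)$ with the following property. Each tag $\tau$ has a family of $2^{MJ-\Gamma'-1}$ binary $M\times J$ matrices, numbered in polynomial time. From any of them, $\tau$ can be recovered in polynomial time after $K$ substitutions and a permutation of the rows.*

*Proof.* Encode $\tau$ as a word $v$ of a BCH code that corrects $2K$ errors and has length $\Gamma'=\Gamma+O(K\log Kb)$.

If $\Gamma'\le\eta L/16$, let $J=\Gamma'$ and use matrices whose column parities form $v$. A substitution changes one parity.

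Otherwise, $K\le\sqrt{Lb}$ and $\Gamma=O(b^4)$ force $L=O(b^4)$ and $\Gamma'=O(b^4)$. As $L$ is large, $b=\lceil\log M\rceil$. Let $J=\lceil\log\Gamma'\rceil+1$, which is at most $\eta L/16$. Call the first $J-1$ bits of a row its *class*. Use matrices in which every class occurs and, for each $j\le\Gamma'$, the last bits of the rows in the $j$th class have parity $v_j$. A substitution changes at most two of these parities.

Since $2^{J-1}=O(b^4)$ and $M>2^{b-1}$, at least half of all class assignments use every class. These assignments can be numbered in polynomial time, because the number of completions of a partial assignment depends only on its length and on how many classes it has used. Each assignment leaves $M-\Gamma'$ of the last bits free. ∎

Divide each string into its index, a *tag field* of $J$ bits, and a *data field* of at least $\eta L/16$ bits. Put $p=K\lceil\log(ML+1)\rceil$. For small $c$, the data fields contain more than $p$ bits in total. A message is a tuple $(d_1,d_2,d_3,\mathbf d_4)$ with
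$$d_1\in[|\mathcal S|],\quad d_2\in[N],\quad d_3\in[2^{MJ-\Gamma'-1}],\quad \mathbf d_4\in\{0,1\}^{M(L-L'-J)-p}.$$

**Encoding:**

1. Let $X=F_S(d_1)$. Apply Lemma 3 to $(X,d_2)$ to obtain $\tau$ and $x_1,\dots,x_M$. Write $x_i$ as the index of row $i$ of an $M\times L$ matrix.
2. Fill the tag fields with the $d_3$th matrix for $\tau$.
3. List the $ML$ positions in a fixed order, with the data fields last. Write $\mathbf d_4$ in the data fields, except for the last $p$ positions. Fill these so that the matrix is a word of a BCH code correcting $K$ errors.
4. Output the set of rows.

**Decoding:**

1. By Lemma 2(3), the received word has $M$ strings, and their indices form a neighbor of $X$. Recover $\tau$ by Lemma 4.
2. Order the strings by Lemma 3(2). The resulting matrix differs from the encoder's in at most $K$ bits.
3. Apply the BCH decoder.
4. Read $d_1$, $d_3$ and $\mathbf d_4$ from the corrected matrix, and obtain $d_2$ by Lemma 3(3).

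Since $\binom{2^L}M\le2^{ML}/M!$, counting messages gives
$$r(\mathcal C)\le p+(\Gamma'-\Gamma)+(\Gamma-\log N)+2=K\log ML+O\Big(K\log Kb+\frac{\kappa b}{\log b}\Big).\tag{1}$$
This proves Theorem 1, given Lemmas 1 and 3.

**Remark 2.** Suppose $K\le c'\log M$ for a small constant $c'$. Use the index sets of choice (i) in Appendix A, whatever the value of $L$. They have $L'=\lceil(2+\eta/2)\log M\rceil$ and minimum distance greater than $2K$.

As in [1], [5], let the tag be $2K(L'+1)$ BCH check bits for the indicator vector of $X$, and take $N=1$. The decoder recovers $X$ and orders the strings by their nearest indices. This takes time $\mathrm{poly}(M,L)$, and the count in (1) gives redundancy
$$K\log ML+(4+\eta)K\log M+O(K\log Kb).$$
If instead $K>c'\log M$, the hypothesis $L\ge16K^3$ of [1] gives $\kappa_0=O(1)$. Thus the bound of [1] is improved in time $\mathrm{poly}(M,L,K)$ throughout its range.

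## IV. Computing the order in polynomial time

We prove Lemma 3. Imagine drawing random indices with replacement, and producing an anchor from each, until every index has appeared. There are exponentially many possible outcomes. We represent their distribution by a weighted list of polynomial size. The list is built by repeatedly concatenating pairs from shorter lists and thinning the result with a hash function.

The decoder builds its own lists from a neighbor of $X$. A sharp threshold in the thinning would separate its lists from the encoder's. We therefore use a smooth rule, and we bound how much the rule amplifies a change of weight.

The parameters are
$$u=\lceil b/\log b\rceil,\qquad R=\lceil\sqrt b\,\rceil,\qquad \lambda=50u,\qquad\Delta=\kappa\lambda,$$
$$n=2^h\in[2\sqrt b\,M,\,4\sqrt b\,M),\qquad\sigma=2^s\in[2000\kappa u,\,4000\kappa u),\qquad T=3s\sigma,$$
where $h$ and $s$ are integers. They satisfy
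$$h\le2b,\qquad s\ge\tfrac12\log b,\qquad\Delta\le\sigma,\qquad 3000b\le T=O(\kappa b).$$
In particular, $2^{O(T)}=M^{O(\kappa)}$.

### A. The window function

Define nondecreasing *slopes* by $\gamma_m=0$ for $m<s$ and $\gamma_m=\min\{1,2^{m-s}/\sigma\}$ for $m\ge s$. Given $g_0>0$, put
$$g_{j+1}=g_j/(1+\gamma_{\lfloor j/\sigma\rfloor})\quad(0\le j<T),\qquad g_{-j}=g_j.$$
Let $G(2^{j-3T})=g_j$ for $|j|\le T$, and let $G$ be affine in $1/t$ between consecutive such points.

The *window* is the interval $2^{-4T}<t<2^{-2T}$. Put $\Phi(t)=tG(t)$ in the window and $\Phi(t)=0$ elsewhere. Choose a rational $g_0$ with $O(T)$ bits such that
$$\theta=\int_{\text{window}}G(t)\,\frac{dt}t\in[1-2^{-T},1].$$
Then $1/(3T)\le g_0\le1$, so all nonzero values of $\Phi$ lie in $[2^{-6T},2^{-2T}]$.

A point $t$ of the window lies in *zone* $\lfloor|\log t+3T|/\sigma\rfloor\in\{0,\dots,3s-1\}$. Define a probability distribution on the zones, and a cost for each zone, by
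$$\nu(m)=\frac1\theta\int_{\text{zone }m}G(t)\,\frac{dt}t,\qquad\chi(m)=\lceil\sigma\gamma_{m+2}/8\rceil.$$

**Lemma 5.**

1. *If $t$ is in zone $m\le3s-2$ and $|\log(t'/t)|\le\sigma$, then $t'$ is in a zone $m'\le m+1$, and*
$$|\log(\Phi(t')/\Phi(t))|\le(1+2\gamma_{m+1})\,|\log(t'/t)|.$$
2. *We have*
$$\sum_m\nu(m)2^{\chi(m)}\le1+\frac{16}s,\qquad\sum_{m\ge3s-2}\nu(m)\le2^{-T/4},\qquad\sum_{m\le s-3}\nu(m)\ge\frac14.$$

*Proof.* (1) The claim about zones is immediate. Consider an interval $[t_0,2t_0]$ between consecutive interpolation points in zone $i$. Since $G$ is affine in $1/t$ there,
$$|tG'(t)|\le2|G(t_0)-G(2t_0)|\le2\gamma_iG(t).$$
So $\log\Phi$ has slope at most $1+2\gamma_i$ in absolute value as a function of $\log t$.

(2) Put $\psi_m=\sigma\sum_{i<m}\gamma_i$. Since $1+\gamma\ge2^\gamma$ on $[0,1]$, we have $G\le g_02^{-\psi_m}$ in zone $m$. All zones have the same measure under $dt/t$, and $G=g_0$ in the first $s$ of them. Hence
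$$1/(3s)\le\nu(0)=\dots=\nu(s-1)\le1/s,\qquad\nu(m)\le2^{-\psi_m}/s.$$
The last two claims follow, since $s\ge8$ and $\psi_{3s-2}=(s-1)\sigma-1\ge T/4$.

For $s\le m\le2s$ we have $\psi_m=2^{m-s}-1$, and for $m>2s$ we have $\psi_m\ge\sigma$. It follows that $\sigma\gamma_{m+2}\le4(\psi_m+1)$ and $\psi_m\ge m-s$ for all $m$. Also, $\chi(m)=0$ for $m\le s-3$. Therefore
$$\sum_m\nu(m)2^{\chi(m)}\le1+\frac{2\sqrt2}s\sum_{m\ge s-2}2^{-\psi_m/2}\le1+\frac{2\sqrt2}s\Big(2+\sum_{i\ge0}2^{-i/2}\Big)\le1+\frac{16}s.\qquad∎$$

### B. Thinning

Let $q=2^{40T}$. A *seed* is a tuple $(\xi,\beta_0,\dots,\beta_{19})\in\mathbb F_q^{21}$. It assigns to a binary string $Z$ the fingerprint $f=\sum_iZ_i\xi^i$ and the hash $U(Z)=\sum_j\beta_jf^j$. We regard hash values as elements of $\{1/q,2/q,\dots,1\}$ through a fixed bijection.

For every fixed $\xi$, each $U(Z)$ is uniform. Now take at most $2^{13T}$ distinct strings of a common length at most $2^T$. Their fingerprints are distinct except with probability $2^{27T}/q=2^{-13T}$. For each $\xi$ that makes them distinct, their hashes are 20-wise independent.

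To *thin* a family of candidate strings with weights $a(Z)$, compute
$$t(Z)=a(Z)/U(Z),\qquad w(Z)=\Phi(t(Z)).$$
Keep the strings with $w(Z)>0$, and give them the new weights $w(Z)$. The zone of a kept string is the zone of $t(Z)$.

**Lemma 6.** *Consider at most $2^{13T}$ candidates of a common length at most $2^T$, with weights at most $2^{-4T}$ and total weight at most 4. Fix a subfamily $\mathcal B$ and a zone $m$. Let $Y$ be the total new weight of the members of $\mathcal B$ that land in zone $m$. For a uniform seed,*
$$|\mathbb EY-\nu(m)a(\mathcal B)|\le2^{-T/2},\qquad\Pr\big[|Y-\mathbb EY|>2^{-T/2}\big]\le2^{-9T}.$$

*Proof.* For $a\le2^{-4T}$, the substitution $t=a/v$ gives
$$\int_0^1\Phi(a/v)\,\mathbf 1[a/v\text{ is in zone }m]\,dv=a\theta\nu(m).$$
The integrand lies in $[0,1]$ and has $O(T)$ monotone pieces. Its average over the grid therefore differs from the integral by $O(T/q)$. Summing over $\mathcal B$ proves the first claim.

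For the second, condition on a value of $\xi$ with distinct fingerprints, which does not change the mean. Apply the limited-independence bound to $2^{2T}Y$ with $k=20$ and $A=2^{3T/2}$. The result is $O(2^{-10T})$, to which we add $2^{-13T}$. ∎

We call $(\mathcal B,m)$ a *test*. A seed *passes* it if $|Y-\mathbb EY|\le2^{-T/2}$. Thus, for a seed that passes the tests, thinning nearly preserves weights, and it acts as if the zone were drawn independently from $\nu$.

### C. The lists and their stability

Let $X$ be any set of $M$ indices, and fix seeds $\tau_{k,j}$ for $k\in[R]$ and $j\in[h+1]$. We define weighted lists $\mathcal H_0,\dots,\mathcal H_R$, whose members are called *histories*. The list $\mathcal H_0$ consists of all strings in $\{0,1\}^{2T}$, each with weight $2^{-2T}$. These strings contain no anchors. An index is *covered* by a string if it owns one of the anchors in that string.

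Round $k$ has three steps.

1. For each $H\in\mathcal H_{k-1}$, form a list $\mathcal L_0^H$ of *symbols* $(z,\zeta)$, written with a fixed number of bits. Here $z$ is an anchor or a blank $\bot$, and $\zeta\in\{0,1\}^{2T}$ is padding. The weight of the symbol is $2^{-2T}p_H(z)$, where
$$p_H(\bot)=\frac{\#\{x\text{ covered by }H\}}M,\qquad p_H(z)=\frac{P(z|x)}M$$
if $z$ is 0-clear with an owner $x$ that is not covered by $H$. Other anchors, and symbols of weight zero, are omitted.
2. *Inner merges.* For $j\in[h]$, obtain $\mathcal L_j^H$ by thinning, with seed $\tau_{k,j}$, the concatenations $Z_1Z_2$ of members of $\mathcal L_{j-1}^H$. Their candidate weights are $w(Z_1)w(Z_2)$. Members of the lists $\mathcal L_j^H$, $0\le j\le h$, are called *blocks*.
3. *Outer merge.* Obtain $\mathcal H_k$ by thinning, with seed $\tau_{k,h+1}$, the concatenations $HZ$ with $H\in\mathcal H_{k-1}$ and $Z\in\mathcal L_h^H$. Their candidate weights are $w(H)w(Z)$.

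All weights are at most $2^{-2T}$, so all candidate weights are at most $2^{-4T}$. All strings have length at most $2^T$. A list of total weight at most 2 has at most $2^{6T+1}$ members. For thinned lists this follows from the lower bound on $\Phi$, and for the others it follows by counting.

For $x\in X$ and $\rho\in\{0,1,2\}$, define the *influence* $I_x^\rho$ recursively.

* For a symbol, it is 1 if the symbol has an anchor owned by $x$, and 0 otherwise.
* For a block $Z_1Z_2$ in zone $m$, it is $(1+2\gamma_{m+\rho})\big(I_x^\rho(Z_1)+I_x^\rho(Z_2)\big)$, rounded up to a multiple of $1/h$.
* It is 0 on $\mathcal H_0$, and $I_x^\rho(HZ)=I_x^\rho(H)+I_x^\rho(Z)$. At most one of these two terms is nonzero, since a covered index receives no more anchors.

A block or history is *$\rho$-safe* if all of the following hold:

* its anchors are $\rho$-clear;
* every inner merge used to form it has zone $m<3s-\rho$;
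* every outer merge used to form it has zone $m<s-\rho$;
* $I_x^\rho\le\lambda$ for all $x$.

The parts of a $\rho$-safe string are $\rho$-safe.

**Lemma 7.** *Let $X'$ be a neighbor of $X$, use the same seeds for both, and let $\rho\in\{1,2\}$. Let $Z$ be a $\rho$-safe history for $X$, or a $\rho$-safe block belonging to a $\rho$-safe history $H$. Then $Z$ is in the corresponding list for $X'$ and is $(\rho-1)$-safe there. The owners of its anchors correspond, and its weight $w'(Z)$ for $X'$ satisfies*
$$\Big|\log\frac{w'(Z)}{w(Z)}\Big|\le\frac\kappa K\sum_{x\in X}d_H(x,x')\,I_x^\rho(Z)\le\Delta.\tag{2}$$

*Proof.* We use induction along the construction. We also prove that the influence $I_{x'}^{\rho-1}$ for $X'$ is at most the influence $I_x^\rho$ for $X$. The second inequality in (2) follows from $I_x^\rho\le\lambda$.

The list $\mathcal H_0$ does not depend on $X$. By induction, $H$ covers corresponding indices in $X$ and $X'$. The claims for symbols therefore follow from Lemmas 1(1) and 2(1).

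Consider a merge in zone $m$. The hash $U(Z)$ is the same for $X$ and $X'$. So $|\log(t'/t)|$ is at most the sum of the bounds (2) for the two parts. This sum is at most $\Delta\le\sigma$, because the influences of the parts add up to at most $I_x^\rho(Z)\le\lambda$.

By Lemma 5(1), $Z$ survives for $X'$ in a zone $m'\le m+1$, and the difference of logarithms grows by a factor of at most $1+2\gamma_{m+1}$. For an inner merge this factor is at most $1+2\gamma_{m+\rho}$. For an outer merge it is 1, since $m+1<s$. This proves (2). Finally, $m'+\rho-1\le m+\rho$ gives the required bounds on zones and influences. ∎

### D. Choosing the seeds

**Lemma 8.** *Let $X\in\mathcal S$. The seeds $\tau_{k,j}$ can be chosen successively so that, at each step, at least a fraction $1-2^{-T}$ of all seeds is valid, and validity is decidable in time $2^{O(T)}\mathrm{poly}(L)$. For every valid sequence:*

1. *every list has total weight at most 2;*
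2. *the 2-safe histories in $\mathcal H_R$ that cover all of $X$ have total weight at least $16^{-R}$.*

*Proof.* Assume that (1) holds before round $k$, and fix $H\in\mathcal H_{k-1}$.

**Step 1: tests for the inner merges.** Define $\Psi=1$ for a symbol, and $\Psi(Z_1Z_2)=2^{\chi(m)}(\Psi(Z_1)+\Psi(Z_2))$ for a block in zone $m$. Put $\Psi_0=n2^{94u}$. *Flag* a block if it contains an anchor that is not 2-clear or a merge in a zone $m\ge3s-2$. For $x\in X$, the *$x$-state* of a block is
$$\big(\min\{\Psi,\Psi_0+1\},\ I_x^2,\ \text{flag}\big).$$
The state of a merged block is determined by its zone and the states of its halves. Since $\Psi_0\le2^{3b}$, and $I_x^2$ is a multiple of $1/h$ not exceeding $e\,3^hn$, there are at most $2^{10b}$ states.

For each $H$, each $x$ and each pair of states, let $\mathcal B$ be the set of candidates whose halves have these $x$-states. Declare $\tau_{k,j}$ valid if it passes the tests $(\mathcal B,m)$ for all these sets and all zones. There are fewer than $2^{8T}$ tests. By Lemma 6, at most a fraction $2^{-T}$ of the seeds is invalid, provided that the lists $\mathcal L_{j-1}^H$ have weight at most 2. Step 2 establishes this inductively.

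**Step 2: an ideal experiment.** Take a complete binary tree with $n$ leaves. Each leaf picks a uniform element of $X$, and each internal node picks a zone from $\nu$, all independently. A leaf has $x$-state $(1,1,\text{unflagged})$ if it picks $x$ and $x$ is not covered by $H$. Otherwise its state is $(1,0,\text{unflagged})$. States propagate upwards by the rules for blocks.

Let $\epsilon_j$ be the $\ell_1$ distance between the weights of the $x$-states in $\mathcal L_j^H$ and their probabilities at height $j$ of the tree. Lemma 2(2) gives $\epsilon_0\le2^{1-6b}$. The tests give
$$1+\epsilon_j\le(1+\epsilon_{j-1})^2+2^{20b}\cdot3s\cdot2^{1-T/2}\le(1+\epsilon_{j-1})^2(1+2^{-T/4}).$$
Hence $1+\epsilon_j\le\big((1+\epsilon_0)(1+2^{-T/4})\big)^n$, and so
$$\epsilon_j\le2^{-3b}\qquad(0\le j\le h).\tag{3}$$
In particular, each list $\mathcal L_j^H$ has weight at most $1+2^{-3b}$.

**Step 3: influences in the ideal experiment.** By Lemma 5(2), the root is flagged with probability at most $n2^{-T/4}$.

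Let $\chi_i$ be the sum of the costs on the path from leaf $i$ to the root. At the root, $\Psi=\sum_i2^{\chi_i}$, so
$$\mathbb E\Psi\le n(1+16/s)^h\le ne^{64u}\le n2^{93u}.$$
Thus $\Psi\le\Psi_0$ except with probability $2^{-u}$.

Condition on any choice of zones with $\Psi\le\Psi_0$. Every leaf then has $\chi_i\le h+94u\le3b$. Call a leaf *hot* if $\chi_i>95u$. There are at most $n2^{-u}$ hot leaves.

We have $1+2\gamma_{m+2}\le\exp(16\chi(m)/\sigma)$. Nonzero influences are at least 1, so each rounding multiplies an influence by at most $1+1/h$. Therefore a leaf $i$ that picks $x$ contributes at most $\exp(1+16\chi_i/\sigma)$ to $I_x^2$. Since $\sigma\ge2000u$, this is at most 6 for a leaf that is not hot, and at most $b^{1/4}$ for a hot leaf.

The picks are independent of the zones. A binomial variable of mean $\mu$ is at least $v$ with probability at most $(e\mu/v)^v$. Since $n/M<4\sqrt b$,
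$$\Pr[x\text{ is picked by at least }8u\text{ leaves}]\le(b^{-1/4})^{8u}\le2^{-2b},$$
$$\Pr[x\text{ is picked by at least }\sqrt b\text{ hot leaves}]\le(4e\,2^{-u})^{\sqrt b}\le2^{-2b}.$$
Outside these events, $I_x^2\le48u+b^{3/4}\le\lambda$. Consequently,
$$\Pr[\Psi\le\Psi_0\text{ and }I_x^2>\lambda]\le2^{1-2b}.\tag{4}$$

**Step 4: most blocks are good.** Each event just bounded is determined by an $x$-state. By (3) and (4), the blocks of $\mathcal L_h^H$ that are not 2-safe have total weight at most
$$n2^{-T/4}+2^{-u}+2^{-3b}+M(2^{1-2b}+2^{-3b})\le\tfrac18.$$

If $x$ is not covered by $H$, the blocks that do not cover it are those with $I_x^2=0$. Their weight is at most $(1-1/M)^n+2^{-3b}\le e^{-2\sqrt b}+2^{-3b}$.

Call a block of $\mathcal L_h^H$ *good* if it is 2-safe and misses at most a fraction $2^{-2\sqrt b}$ of the indices not covered by $H$. By Markov's inequality, the second condition fails on weight at most $2^{2\sqrt b}(e^{-2\sqrt b}+2^{-3b})\le1/8$. The good blocks therefore have total weight at least $1/2$.

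**Step 5: the outer merge.** Call every member of $\mathcal H_0$ good. Call $HZ\in\mathcal H_k$ good if $H$ and $Z$ are good and its zone is at most $s-3$.

Declare $\tau_{k,h+1}$ valid if it passes the tests, in all zones, for two families: all candidates, and the candidates with good $H$ and good $Z$. Lemma 6 again bounds the invalid fraction by $2^{-T}$.

Let $\Sigma_k$ be the total weight of $\mathcal H_k$, and let $V_k$ be the weight of its good members. Then $\Sigma_0=V_0=1$. By Step 4 and Lemma 5(2),
$$\Sigma_k\le(1+2^{-3b})\Sigma_{k-1}+2^{-T/4},\qquad V_k\ge\tfrac18V_{k-1}-2^{-T/4}.$$
Hence $\Sigma_k\le2$ and $V_k\ge16^{-k}$ for $k\le R$. A good history in $\mathcal H_R$ is 2-safe. It leaves at most $M2^{-2R\sqrt b}<1$ indices uncovered, so it covers $X$.

**Complexity.** There are $2^{O(T)}$ seeds, candidates and tests at each step. The expectations in the tests are computed by enumerating the seeds. The function $\Phi$ is piecewise linear, with rational coefficients of $\mathrm{poly}(T)$ bits. So a merge adds the bit lengths of two weights and $\mathrm{poly}(T)$ more, and exact arithmetic takes time $2^{O(T)}\mathrm{poly}(L)$. ∎

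### E. Proof of Lemma 3

The tag consists of the seeds $\tau_{k,j}$ and a final pair. This pair is an integer $\omega$, written with $\lceil\log(6T+1)\rceil$ bits, and one more seed, with hash function $U$. Thus $\Gamma=O(RhT)=O(b^4)$.

Put $\varrho=2^{-\omega-2\Delta-2}$. Call $Z\in\mathcal H_R$ *selected* if
$$w(Z)\ge2^{-\omega-2\Delta}\quad\text{and}\quad U(Z)\le\varrho.$$
The final pair is *valid* if exactly one history is selected, and this history is 2-safe, covers $X$, and has weight at least $2^{-\omega}$.

**Many pairs are valid.** By Lemma 8(2), there is an $\omega\in[2T,6T]$ for which the 2-safe covering histories with weights in $[2^{-\omega},2^{1-\omega})$ have total weight at least $16^{-R}/(5T)$. Let $A$ be this set, and let $B\supseteq A$ be the set of all histories in $\mathcal H_R$ of weight at least $2^{-\omega-2\Delta}$. Then
$$|A|\ge2^{\omega-1}16^{-R}/(5T),\qquad|B|\le2^{\omega+2\Delta+1}=1/(2\varrho).$$

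With probability at least $1/2$, the fingerprints on $B$ are distinct. Given this, pairwise independence shows that exactly one member of $B$ is selected, and that it lies in $A$, with probability at least $|A|\varrho(1-|B|\varrho)\ge|A|\varrho/2$. Since $\omega$ takes at most $14T$ values, the fraction of valid pairs is at least
$$\frac{2^{-4R-2\Delta-5}}{70T^2}=2^{-O(\Delta)}.$$

**Tasks 1 and 3.** Each of the $R(h+1)+1$ steps has a guaranteed number of valid choices that does not depend on $X$ or on earlier choices. Let $N$ be the product of these numbers. Since $(1-2^{-T})^{R(h+1)}\ge1/2$, we have $N\ge2^{\Gamma-O(\Delta)}$, and $\Delta=O(\kappa b/\log b)$.

Write $d$ in the corresponding mixed radix. At each step, take the valid choice whose rank is the next digit. Given $X$ and the tag, the ranks can be recomputed, so $d$ is recovered. Let $Z^*$ be the selected history. Order $X$ by the position in $Z^*$ of the first anchor that each index owns.

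**Task 2.** Given $X'$ and the tag, run the construction of Section IV-C for $X'$, but retain only 1-safe blocks and histories. Since parts of 1-safe strings are 1-safe, this finds all 1-safe histories, with their correct weights. By Lemma 7, with the roles of $X$ and $X'$ exchanged, every retained string belongs to the corresponding list for $X$. The lists therefore have size $2^{O(T)}$, which gives the running time.

Now search the retained members of the last list for a history $Z$ with
$$w'(Z)\ge2^{-\omega-\Delta}\quad\text{and}\quad U(Z)\le\varrho.$$
By Lemma 7 with $\rho=2$, the history $Z^*$ qualifies. By Lemma 7 with $\rho=1$ and the roles exchanged, any qualifying history has $w(Z)\ge2^{-\omega-2\Delta}$ and is therefore selected. So the search finds exactly $Z^*$. The owners of its anchors correspond, and ordering $X'$ by first anchors gives $x_1',\dots,x_M'$. ∎

## V. Optimal redundancy up to an additive constant

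We prove Theorem 2. The lower bound is in Appendix B, and the last inequality follows from BCH codes. It remains to compare $r^*$ with $r_H(ML,K)$.

For an $M$-set $X$ of indices, let $\mathsf P_X$ be the distribution of the tuple $Z=(z_1,\dots,z_M)$ obtained by ordering $X$ uniformly at random and passing each index through $P$. By Lemma 1(1), every neighbor $X'$ satisfies
$$2^{-\kappa}\mathsf P_X(Z)\le\mathsf P_{X'}(Z)\le2^\kappa\mathsf P_X(Z).\tag{5}$$
Call $Z$ *proper* for $X$ if its anchors are 1-clear and have distinct owners. For $X\in\mathcal S$, Lemma 2(2) shows that the proper tuples have probability at least $1/2$.

Give every tuple $Z$ an independent exponential variable $E_Z$ of mean 1. Let $Z(X)$ be the tuple minimizing $E_Z/\mathsf P_X(Z)$. Call $X$ *stable* if $Z(X)$ is proper for $X$ and $Z(X')=Z(X)$ for every neighbor $X'$.

By (5), a tuple $Z$ is the minimizer for $X$ and for all its neighbors whenever
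$$\frac{E_Z}{2^{-\kappa}\mathsf P_X(Z)}<\frac{E_Y}{2^\kappa\mathsf P_X(Y)}\quad\text{for all }Y\ne Z.$$
This event has probability
$$\frac{2^{-\kappa}\mathsf P_X(Z)}{2^{-\kappa}\mathsf P_X(Z)+2^\kappa(1-\mathsf P_X(Z))}\ge2^{-2\kappa}\mathsf P_X(Z).$$
The events for different $Z$ are disjoint. So each $X\in\mathcal S$ is stable with probability at least $2^{-2\kappa-1}$. Fix values of the $E_Z$ for which at least this fraction of $\mathcal S$ is stable. By Lemma 1(3), at least $2^{-2\kappa-2}\binom{2^L}M$ words have a stable index set in $\mathcal S$.

Order the strings of each such word by the owners of the anchors in $Z(X)$, and concatenate them. Take an optimal binary code of length $ML$ that corrects $K$ errors. By averaging, some translate of it contains at least a fraction $2^{-r_H(ML,K)}$ of these concatenations. Let $\mathcal C$ be the corresponding set of words.

The decoder computes $Z(X')=Z(X)$, recovers the order by Lemma 2(1), and decodes the translate. Hence $\mathcal C$ is a $K$-substitution code, and
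$$r(\mathcal C)\le r_H(ML,K)+2\kappa+2.\qquad∎$$

## VI. Conclusions and Future Work

For fixed $K$ and $L\ge(2+\eta)\log M$, losing the order of the strings costs only a constant number of redundant bits. The optimal leading term $K\log ML$ can also be reached in deterministic polynomial time.

Several questions remain open. For $L\le(2-\eta)\log M$ and large $M$, a typical word contains strings at distance two, and our anchors cannot tell them apart reliably. We do not know the optimal coefficient in that range. When $K^2\log M$ is much larger than $L$, we do not know how to keep the optimal coefficient with an exponent independent of $K$. Finally, we have not treated deletions or insertions, for which a different anchor channel would be needed.

## Appendix A. Proof of Lemma 1

**The channel.** An index consists of $\ell$ groups of $D$ bits, so $L'=\ell D$. Let $S_j$ be the number of ones minus the number of zeros in group $j$, and let $\vartheta=\lceil\sqrt D/2\rceil$. The bits of an anchor are independent, with
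$$\Pr[z_j=1]=\tfrac12+(\tfrac12-\delta)\max\{-1,\min\{1,S_j/\vartheta\}\}.$$
The *sign* of group $j$ is $+$ if $S_j\ge\vartheta$, is $-$ if $S_j\le-\vartheta$, and is 0 otherwise. The sequence of signs is the *pattern* of the index. Two indices *clash* if they have opposite nonzero signs in fewer than $\alpha\ell$ groups.

We choose the parameters so that there is an integer $Q$ with the following properties:

* $2M^2(Q+1)\le2^{L'}$;
* at most $Q$ indices, called *exceptional*, clash with more than $Q$ indices.

*(i) If $L<6000b$,* then $b=\lceil\log M\rceil$, since $L$ is large. Take $D=1$ and $\ell=\lceil(2+\eta/2)\log M\rceil$. Choose a rational $\alpha\in(0,1/2)$ whose binary entropy is at most $\eta/10$. Clashing now means Hamming distance less than $\alpha\ell$. Let $Q\le2^{\eta\ell/10}$ be the size of the corresponding ball. No index is exceptional, and $2M^2(Q+1)\le2^\ell$ for large $M$.

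*(ii) If $L\ge6000b$,* take $\ell=3000b$, $D=\lfloor L/2\ell\rfloor$ and $\alpha=1/128$. For a uniform group, $\mathbb ES_j^2=D$ and $\mathbb ES_j^4\le3D^2$. By the Paley–Zygmund inequality, each nonzero sign has probability at least $3/32$. Two independent groups thus have opposite signs with probability greater than $1/64$. By the Chernoff bound, two uniform indices clash with probability at most $e^{-\ell/512}\le2^{-8b}$. Markov's inequality shows that $Q=2^{L'-4b}$ works.

In both cases, $L'\le(1-\eta/8)L$, $b\le\ell\le3000b$ and $D\ge L/(12000b)$. Choose a rational constant $\delta\in(0,1/4)$ with $(2\sqrt\delta)^\alpha\le2^{-8}$.

**Properties 1 and 2.** One flipped bit changes one probability $\Pr[z_j=1]$, by at most $1/\vartheta$. These probabilities lie in $[\delta,1-\delta]$, so $\log P(z|x)$ changes by at most $2/(\delta\vartheta)$. Property 1 therefore holds with
$$\kappa=\lceil2K/(\delta\vartheta)\rceil=O(1+K\sqrt{b/L})=O(\kappa_0).$$
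For small $c$, we have $\kappa\le b$.

The sum in Property 2 factors over the groups. Each factor is at most 1, and it is at most $2\sqrt\delta$ when the signs are opposite. So Property 2 holds for any two indices that do not clash.

**Property 3.** We use a version of the greedy enumeration of [1]. Order the indices by pattern, and lexicographically within each pattern. Given $k_1<\dots<k_M$ in $[2^{L'}-MQ]$, let $x_i$ be the $k_i$th index among those that are not exceptional and clash with none of $x_1,\dots,x_{i-1}$. At most $MQ$ indices are excluded, so $x_i$ exists.

The available sets shrink while the ranks increase, so $x_1<\dots<x_M$. Hence the set $\{x_1,\dots,x_M\}$ determines the ranks. Let $\mathcal S$ be the family of sets obtained in this way. Then
$$|\mathcal S|=\binom{2^{L'}-MQ}M\ge\frac{2^{ML'}}{M!}\Big(1-\frac{M^2(Q+1)}{2^{L'}}\Big)\ge\frac{2^{ML'}}{2\,M!}.$$

Clashing and being exceptional depend only on patterns, and there are $3^\ell=M^{O(1)}$ patterns. The indices with a given pattern can be counted and ranked using sums of binomial coefficients. Thus $F_S$ and its inverse are computable in time $\mathrm{poly}(M,L)$. ∎

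## Appendix B. The lower bound in Theorem 2

We follow the sphere-packing approach of [2]. It suffices to show that every word has at least $(ML/4K^2)^K$ distinct outcomes with $M$ strings. We may assume $K\le L/16$.

Suppose first that $M\le L/2$. Some set of at most $M-1$ coordinates distinguishes all the strings: add coordinates one at a time, each splitting a class of strings that agree so far. Flipping different sets of $K$ bits outside these coordinates gives different words. There are at least $ML/2$ such bits, so there are at least $(ML/2K)^K$ outcomes.

Suppose now that $M>L/2$, so that $K\le M/8$. By the edge-isoperimetric inequality [18], at least $M(L-\log M)\ge ML/2$ edges of the cube join a string of the word to a string outside it. Choose $K$ vertex-disjoint such edges in sequence. Each choice has at least $ML/2-2KL\ge ML/4$ options.

Moving the $K$ strings along these edges gives an outcome with $M$ strings. The outcome determines which strings were removed and which were added, so it arises from at most $(K!)^2$ sequences. There are therefore at least $(ML/4)^K/(K!)^2\ge(ML/4K^2)^K$ outcomes. ∎
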